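\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cp}{{\mathbb C}P^n}
\newcommand{\pa}{\partial}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{\frac{\sqrt{-1}}{2\pi}}
\newcommand{\ka}{K\"ahler }
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{qu}{Conjecture}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[Global rigidity for the log term]{Global rigidity for the log term of the Szeg\"o and Bergman kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

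\tableofcontents

\section{Introduction}

The singularity of a reproducing kernel along a strongly pseudoconvex boundary is made of local geometric invariants. Requiring its logarithmic part to vanish gives an infinite system of nonlinear partial differential equations. The ball is a solution, and one would like to know how many others there are. In higher dimensions this question has mostly been studied by perturbing a homogeneous solution. In this paper we determine all solutions within large classes of boundaries that need not be close to a homogeneous one.

We work with the hyperplane bundle $H\to\cp$. Let $h$ be a Hermitian metric on $H$ whose curvature $\omega\in[\omega_{FS}]$ is positive, and put $dV=\omega^n/n!$. The unit circle bundle $X$ of $H^*$ carries the measure $dV\wedge d\theta$. By \cite{BS}, its Szeg\"o kernel has a pole of order $n+1$ and a logarithmic term. We say that the log term vanishes if its coefficient vanishes to infinite order on $X$. The Fourier components of the kernel on the diagonal are the Bergman functions $B_m$ of $H^m$. They have the Tian-Yau-Zelditch expansion
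\begin{equation}\label{tyz}
B_m\sim m^n+a_1m^{n-1}+a_2m^{n-2}+\cdots .
\end{equation}
Lu and Tian \cite{LT} showed that $a_j=0$ for all $j>n$ when the log term vanishes. The converse was obtained recently in \cite{EXX2,PS}. The following problem was posed in \cite{LT}.

\begin{qu}[Lu-Tian]
If the log term of the Szeg\"o kernel of $X$ vanishes, then $f^*\omega=\omega_{FS}$ for an automorphism $f$ of $\cp$.
\end{qu}

Lu and Tian proved this for $n=1$. Their main theorem proves it in every dimension when $h$ is close to the standard metric in $C^{2n+4}$. Uccheddu \cite{Ucc} checked the conjecture on an explicit family of metrics on $\C P^2$. Loi, Palmieri and Zuddas \cite{LPZ} extended the $C^{2n+4}$ local theorem to K\"ahler-Einstein polarizations of Hermitian symmetric spaces of compact type, where the log term vanishes by the work of Engli\v s and Zhang \cite{EZ}. As far as we know, for $n\geq2$ the conjecture has been open even for toric metrics.

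Our first result replaces closeness to $\omega_{FS}$ by a single circle of symmetries.

\begin{definition}
A circle action on $\cp$ is called admissible if, in suitable homogeneous coordinates, it is given by
\begin{equation}\label{action}
\diag(1,e^{\sqrt{-1}\lambda_1\theta},\dots,e^{\sqrt{-1}\lambda_n\theta})
\end{equation}
with positive integers $\lambda_i$ that satisfy the following condition: if $\alpha,\gamma\in\Z^n_+$, $|\gamma|=2$ and $\lambda\cdot\alpha=\lambda\cdot\gamma$, then $|\alpha|=2$.
\end{definition}

Here $\Z_+=\{0,1,2,\dots\}$. The basic example is $\lambda=(1,\dots,1)$. A \ka metric is invariant under such a circle exactly when it has a nonzero Killing field that vanishes along a complex hypersurface. Every toric metric has one.

\begin{theorem}\label{thmA}
Let $\omega\in[\omega_{FS}]$ be a \ka metric on $\cp$ that is invariant under an admissible circle action. Suppose that the log term of the Szeg\"o kernel vanishes, or only that $a_j\equiv0$ for all sufficiently large $j$. Then $f^*\omega=\omega_{FS}$ for an automorphism $f$ of $\cp$.
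\end{theorem}

On the projective plane we can treat every circle but one.

\begin{theorem}[The case $n=2$]\label{thmB}
On $\C P^2$, Theorem~\ref{thmA} holds for every circle subgroup of ${\rm Aut}(\C P^2)$ that is not conjugate to $\{\diag(1,t,t^2):|t|=1\}$.
\end{theorem}

The symmetry need only hold approximately, and no derivative of the metric has to be controlled. This is our main theorem.

\begin{theorem}\label{main}
Let $\omega_0\in[\omega_{FS}]$ be any \ka metric on $\cp$ that is invariant under a circle as in Theorem~\ref{thmA} or Theorem~\ref{thmB}. Then there is an $\eps>0$ with the following property. If $\omega\in[\omega_{FS}]$ is a \ka metric with
\[
(1-\eps)\,\omega_0\leq\omega\leq(1+\eps)\,\omega_0
\]
and with vanishing log term, then $f^*\omega=\omega_{FS}$ for an automorphism $f$ of $\cp$.
\end{theorem}

For $\omega_0=\omega_{FS}$ this is the main theorem of \cite{LT} with $C^{2n+4}$ lowered to $C^2$. In general $\omega_0$ ranges over an infinite dimensional family, with no restriction on its curvature or its distance from $\omega_{FS}$.

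The conjecture of Lu and Tian was modelled on that of Ramadanov \cite{Ram}, which asks whether the absence of the log term in Fefferman's expansion \cite{Fef} of the Bergman kernel characterizes the ball. In $\C^2$, vanishing of the log term forces the boundary to be spherical \cite{Gra,Bou}, and Nakazawa \cite{Nak} proved the conjecture for complete Reinhardt domains. In higher dimensions, Hirachi \cite{Hir} treated real ellipsoids near the ball, and the recent local rigidity theorem of Lu and Shi \cite{LS} covers circular domains near the ball. We prove Nakazawa's theorem in all dimensions.

\begin{theorem}\label{thmR}
Let $\Omega\subset\C^{n+1}$, $n\geq1$, be a bounded complete Reinhardt domain with smooth strongly pseudoconvex boundary. If the coefficient of the log term of its Bergman kernel vanishes to infinite order on $\pa\Omega$, then
\[
\Omega=\{c_0|Z_0|^2+\cdots+c_n|Z_n|^2<1\}
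\]
for positive constants $c_i$.
\end{theorem}

We do not prove either conjecture in full. Remark~\ref{gap} describes the step that we cannot carry out without symmetry.

We recall the expansions in \S2. In \S3 we show that solutions are real analytic, and that uniformly convergent sequences of solutions converge smoothly. The essential work is in \S4. There we prove that, at the attracting fixed point of the circle, a terminating expansion computes certain Gram matrices exactly, for complex $m$. The poles of these matrices can only lie at integers, and counting them gives inequalities for the curvature at the fixed point. In \S5 the total volume turns the inequalities into equalities, which proves Theorems~\ref{thmA} and~\ref{thmB}. Theorem~\ref{thmR} is proved in \S6 by a different argument, based on traces of differential operators. Theorem~\ref{main} is proved in \S7.

Several ingredients come from earlier work. Inverse Gram matrices and Laplace integrals are the standard way to compute the $a_j$ \cite{Lu,Eng}. The conflict between polynomiality in $m$ and poles in $m$ is used at homogeneous metrics in \cite[\S6]{LT} and \cite{LPZ,LS}. The ellipticity of the equation $a_j=0$ is due to \cite{LT}. Metrics for which $B_m$ is exactly a finite sum are studied in \cite{LMZ}; we make no such assumption on the remainder in \eqref{tyz}.

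\section{The log term and the coefficients}

This section fixes the notation and collects the known results that we use.

The metric $h$ corresponds to a smooth positive function $r$ on $\C^{n+1}\setminus\{0\}$ with $r(cZ)=|c|^2r(Z)$, namely the square of the dual norm. We have
\[
X=\{r=1\},\qquad \omega=\bb\pa\bar\pa\log r,\qquad \int_{\cp}dV=\frac1{n!}.
\]
Sections of $H^m$ are homogeneous polynomials $f$ of degree $m$, with pointwise square norm $|f|^2r^{-m}$. In the chart $Z=(1,z)$ we write $\ph(z)=\log r(1,z)$ and $g_{i\bar j}=\pa_i\bar\pa_j\ph$. Our curvature convention gives $\omega_{FS}$ the scalar curvature $\rho=n(n+1)$.

Let $d\nu$ be a smooth positive volume form on $\cp$, and let $\{f_i\}$ be an orthonormal basis of $H^0(\cp,H^m)$ for the norm $\int|f|^2r^{-m}d\nu$. Set
\[
B_m^\nu=r^{-m}\sum_i|f_i|^2 .
\]
For $d\nu=dV$ this is $B_m$. We also use the Bergman function $\tilde B_p$ of $H^p\otimes K_{\cp}$, where $K_{\cp}$ carries the metric induced by $\omega$. If $dE$ denotes Lebesgue measure, then
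\begin{equation}\label{twist}
\tilde B_{m+n+1}\,dV=B^\nu_m\,d\nu\qquad\text{for}\quad d\nu=\pi^{-n}e^{-(n+1)\ph}dE(z).
\end{equation}

Give an $i$-th covariant derivative of the curvature the weight $1+i/2$.

\begin{theorem}[{\cite{Zel,Cat,Lu}, \cite[\S4.1]{MM}}]\label{exp}
There are asymptotic expansions
\[
B_m\sim\sum_{j\geq0}a_jm^{n-j},\qquad \tilde B_p\sim\sum_{j\geq0}\tilde a_jp^{n-j},
\]
valid in every $C^s$ norm. The coefficients $a_j$ and $\tilde a_j$ are universal linear combinations of complete contractions of products of covariant derivatives of the curvature, of total weight $j$. Moreover $a_0=\tilde a_0=1$ and
\[
a_1=\frac12\rho,\qquad a_2=\frac13\Delta\rho+\frac1{24}\left(|R|^2-4|Ric|^2+3\rho^2\right).
\]
\end{theorem}

\begin{theorem}[{\cite[Theorems 2.3 and 1.2]{LT}}]\label{lt}
\ 
\begin{enumerate}
\item If the log term of the Szeg\"o kernel vanishes, then $a_j\equiv0$ for $j>n$.
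\item There is an $\eps_0=\eps_0(n)>0$ such that, if the log term vanishes and $\|h/h_{FS}-1\|_{C^{2n+4}}<\eps_0$, then $f^*\omega=\omega_{FS}$ for an automorphism $f$.
\end{enumerate}
\end{theorem}

The counterpart of (1) for the Bergman kernel is part of \cite[Theorem 1.12]{EXX1}. We include the short proof in our setting.

\begin{lemma}\label{berg}
If the Bergman kernel $K_\Omega$ of $\Omega=\{r<1\}\subset\C^{n+1}$ has vanishing log term, then $\tilde a_j\equiv0$ for $j\geq n+2$.
\end{lemma}

{\bf Proof.} Take $d\nu$ as in \eqref{twist}. If $f$ is homogeneous of degree $m$, integration along complex lines gives
\[
\int_\Omega|f|^2dE=\frac{\pi^{n+1}}{m+n+1}\int_{\cp}|f|^2r^{-m}d\nu .
\]
Fix $Z\in\pa\Omega$. Polynomials of different degrees are orthogonal. So for $s>0$ the value of $K_\Omega$ on the diagonal at $e^{-s/2}Z$ is a positive constant times $e^{(n+1)s}S(s)$, where
\[
S(s)=\sum_{p>n}p\,\tilde B_p([Z])\,e^{-ps}.
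\]
By hypothesis, $s^{n+2}S(s)$ is smooth up to $s=0$. Hence each derivative of $S$ is a Laurent polynomial in $s$ plus a bounded function near $0$.

Suppose that $j$ is the least index $\geq n+2$ with $\tilde a_j([Z])\neq0$. The nonnegative powers of $p$ in the expansion of $p\tilde B_p$ contribute to $S$ a function meromorphic at $0$. The $(j-n-2)$-th derivative of the rest is
\[
\pm\tilde a_j([Z])\sum_pp^{-1}e^{-ps}+O(1)=\mp\tilde a_j([Z])\log s+O(1).
\]
This is a contradiction.
\qed

\section{Regularity of the solutions}

In this section, $j\geq1$ is fixed and $A$ denotes either $a_j$ or $\tilde a_j$. Put
\[
L_g=g^{i_1\bar k_1}\cdots g^{i_{j+1}\bar k_{j+1}}\,\pa_{i_1}\bar\pa_{k_1}\cdots\pa_{i_{j+1}}\bar\pa_{k_{j+1}} .
\]

\begin{lemma}\label{ell}
In any holomorphic coordinates, with local potential $\ph$,
\begin{equation}\label{form}
A=c\,L_g\ph+F .
\end{equation}
Here $c\neq0$ is a constant, and $F$ is a polynomial in $g$, $g^{-1}$ and the derivatives of $g$ of order at most $2j-1$.
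\end{lemma}

{\bf Proof.} A contraction of weight $j$ with at least two factors involves at most $2j-2$ derivatives of $g$. By the Bianchi and Ricci identities, a contraction with one factor equals $\pm\Delta^{j-1}\rho$ modulo such terms. The top order part of $\Delta^{j-1}\rho$ is $-L_g\ph$. This gives \eqref{form}. For $a_j$, we have $c\neq0$ by \cite[Theorem 3.1]{LT}.

For $\tilde a_j$, add $\eta\,\chi(|z|)|z|^{2j+2}$ to the potential $\log(1+|z|^2)$, where $\chi$ is a cutoff function equal to $1$ near $0$ and $\eta\neq0$ is small. This changes neither $g(0)$ nor $F(0)$. By radial symmetry,
\[
\tilde B_p(0)=\pi^n\Big/\int_{\C^n}e^{-p\ph}dE .
\]
Laplace's method shows that this quantity changes by $\eta\frac{(n+j)!}{(n-1)!}p^{n-j}(1+o(1))$. So $\tilde a_j(0)$ changes, and $c\neq0$.
\qed

\begin{cor}\label{analytic}
If $A\equiv0$, then $r$ and $\omega$ are real analytic.
\end{cor}

{\bf Proof.} By \eqref{form}, each local potential is a smooth solution of a real analytic elliptic equation of order $2j+2$. Such solutions are real analytic \cite{Mor}.
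\qed

The next result is proved by the usual rescaling argument.

\begin{prop}\label{compact}
Let $\omega_i$ be \ka metrics on $\cp$ with $A(\omega_i)\equiv0$. If $\omega_i$ converges uniformly to a \ka metric $\omega_0$, then it converges in $C^\infty$.
\end{prop}

{\bf Proof.} Applying $\pa_k\bar\pa_l$ to \eqref{form}, we see that a solution of $A=0$ satisfies
\[
L_g\,g_{k\bar l}=F_{k\bar l},
\]
where $F_{k\bar l}$ is a polynomial in $g$, $g^{-1}$ and the derivatives of $g$ of order at most $2j+1$. The interior $L^p$ and Schauder estimates \cite{ADN} then give the following.
\begin{itemize}
\item[$(*)$] A family of solutions on a coordinate ball that is uniformly positive and bounded in $C^{2j+1}$ is bounded in every $C^s$ on smaller balls.
\end{itemize}
Indeed, the $L^p$ estimates give a $C^{2j+1,1/2}$ bound, and the Schauder estimates can then be iterated.

Let $\nabla$ be the connection of $\omega_{FS}$, let $g_i$ be the metric tensor of $\omega_i$, and set
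\[
\Lambda_i=\max_{\cp}\ \max_{1\leq q\leq2j+1}|\nabla^qg_i|^{1/q}.
\]
By $(*)$, it is enough to show that $\Lambda_i$ is bounded. Suppose that $\Lambda_i\to\infty$ along a subsequence. After a unitary transformation, choose affine coordinates centered at a point where the maximum is attained. Let $\hat g_i(z)$ be the matrix of $g_i$ at $z/\Lambda_i$. Since $A$ is homogeneous under scaling, $A(\hat g_i)=0$.

On $\{|z|<2\}$ the $\hat g_i$ are bounded in $C^{2j+1}$. Since $\omega_i\to\omega_0$ uniformly, a subsequence of the $\hat g_i$ converges uniformly to a constant positive matrix. By $(*)$ it converges in $C^{2j+1}$ on $\{|z|<1\}$. The rescaled Christoffel symbols of $\omega_{FS}$ tend to zero with all their derivatives. It follows that $\Lambda_i^{-q}|\nabla^qg_i|\to0$ at the chosen points for $1\leq q\leq2j+1$. This contradicts the definition of $\Lambda_i$.
\qed

\section{The Gram matrices at a fixed point}

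Throughout this section we assume that:
\begin{enumerate}
\item $\omega$ is invariant under the action \eqref{action}, where the $\lambda_i$ are arbitrary positive integers;
\item $a_j\equiv0$ for $j>J$, for some $J\geq n$.
\end{enumerate}
By Corollary~\ref{analytic}, everything is real analytic. Put
\[
b(x,m)=\sum_{j=0}^Ja_j(x)m^{n-j}.
\]
This is a Laurent polynomial in $m$, and $B_m=b+O(m^{-\infty})$ in every $C^s$.

Normalize $r(1,0)=1$, so that $\ph(0)=0$. The action changes $\log r$ by a pluriharmonic function on $\cp$. Such a function is constant, and the constant is zero at the fixed point $z=0$. Hence $\ph$ and $b$ are invariant, and their Taylor series at $0$ contain only monomials $z^\alpha\bar z^\beta$ with $\lambda\cdot\alpha=\lambda\cdot\beta$. After a linear change of coordinates commuting with the action, $\ph=|z|^2+O(|z|^3)$.

\begin{lemma}\label{morse}
The function $\ph$ is proper on $\C^n$. Away from $0$ it is positive and has no critical point.
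\end{lemma}

{\bf Proof.} The difference $\ph-\log(1+|z|^2)$ is bounded, so $\ph$ is proper. For $z\neq0$, the function
\[
\tau\mapsto\ph(e^{\lambda_1\tau}z_1,\dots,e^{\lambda_n\tau}z_n)
\]
is strictly subharmonic on $\C$ and depends only on ${\rm Re}\,\tau$. So it is strictly convex on $\R$. It tends to $0$ as $\tau\to-\infty$. Hence it is positive and has positive derivative.
\qed

Let $I_k=\{\alpha\in\Z_+^n:\lambda\cdot\alpha=k\}$. We only consider $k$ for which this finite set is nonempty. Define two matrices indexed by $I_k$:
\begin{align*}
G_k(m)_{\alpha\beta}&=\int_{\C^n}\bar z^\alpha z^\beta e^{-m\ph}dV,\\
C_k(m)_{\alpha\beta}&=\text{the coefficient of $z^\alpha\bar z^\beta$ in the Taylor series of } b(z,m)e^{m\ph(z)}.
\end{align*}
The first is holomorphic for ${\rm Re}\,m>k-1$, and the second is a Laurent polynomial in $m$. For the Fubini-Study metric, $b\,e^{m\ph}=(m+1)\cdots(m+n)(1+|z|^2)^m$, and $C_k$ is the diagonal matrix
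\begin{equation}\label{fs}
C_k^0(m)=\diag\Big(\frac1{\alpha!}\prod_{l=-n}^{|\alpha|-1}(m-l)\Big)_{\alpha\in I_k}.
\end{equation}

We first study $C_k$ for large $m$, using $K$-coordinates as in \cite{Lu}. Write the part of $\ph-|z|^2$ that is linear in $\bar z$ as $\sum\bar z_ih_i(z)$. Then $h_i$ is a polynomial of weight $\lambda_i$ with no linear term. In the coordinates $w_i=z_i+h_i(z)$,
\[
\ph=|w|^2+\psi,\qquad \psi=\sum_{|\gamma|,|\gamma'|\geq2}c_{\gamma\gamma'}w^\gamma\bar w^{\gamma'}.
\]
Each $w^\alpha$ equals $z^\alpha$ plus monomials of the same weight and higher degree. So if $C_k'$ is defined like $C_k$ but in the coordinates $w$, then $C_k=T_kC_k'T_k^*$ for a constant matrix $T_k$ with $\det T_k=1$.

From now on $\gamma$ runs over the multi-indices with $|\gamma|=2$. Define the real numbers
\[
\eps_\gamma=1+\gamma!\,c_{\gamma\gamma}.
\]
They are components of the difference between the curvature of $\omega$ at $0$ and that of $\omega_{FS}$. In particular, they vanish for $\ph=\log(1+|z|^2)$. Since $\rho(0)=-(\sum\pa_{w_i}\bar\pa_{w_i})^2\psi(0)$, we have
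\begin{equation}\label{a1}
a_1(0)=-\sum_\gamma\gamma!\,c_{\gamma\gamma}=\frac{n(n+1)}2-\sum_\gamma\eps_\gamma .
\end{equation}
We write $\binom\alpha\gamma=\prod_i\binom{\alpha_i}{\gamma_i}$.

\begin{lemma}\label{large}
As $m\to\infty$, we have $C_k(m)^{-1}=O(m^{-n})$ and
\begin{equation}\label{diagonal}
\frac{C_k'(m)_{\alpha\alpha}}{C_k^0(m)_{\alpha\alpha}}
=1+\frac1m\sum_\gamma\eps_\gamma\Big(\binom\alpha\gamma-1\Big)+O(m^{-2}).
\end{equation}
Furthermore,
\begin{equation}\label{det}
\frac{\det C_k(m)}{\det C_k^0(m)}=1+\frac{\delta_k}m+O(m^{-2}),\qquad
\delta_k=\sum_{\alpha\in I_k}\sum_\gamma\eps_\gamma\Big(\binom\alpha\gamma-1\Big).
\end{equation}
\end{lemma}

{\bf Proof.} Expand
\[
b\,e^{m\ph}=\sum_{i,j,p}m^{n-i+j+p}\,a_i\,\frac{\psi^j}{j!}\,\frac{|w|^{2p}}{p!},
\]
and consider the normalized matrix
\[
\hat C_{\alpha\beta}=\sqrt{\alpha!\beta!}\;m^{-n-(|\alpha|+|\beta|)/2}\,C_k'(m)_{\alpha\beta}.
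\]
The term $(i,j,p)$ contains $w^\alpha\bar w^\beta$ only if $p+2j\leq\min(|\alpha|,|\beta|)$. Its contribution to $\hat C$ is therefore $O(m^{-i-j})$. The terms with $i=j=0$ give the identity matrix. So $\hat C=I+O(1/m)$, which proves the first assertion.

A diagonal entry of $\hat C$ contains only integer powers of $m$. Its $1/m$ term comes from $(i,j,p)=(1,0,|\alpha|)$ and $(0,1,|\alpha|-2)$. Thus
\[
\hat C_{\alpha\alpha}=1+\frac1m\Big(a_1(0)+\sum_\gamma\gamma!\,c_{\gamma\gamma}\binom\alpha\gamma\Big)+O(m^{-2}).
\]
Dividing by the same formula for $\omega_{FS}$ and using \eqref{a1}, we get \eqref{diagonal}. The entries off the diagonal contribute $O(m^{-2})$ to $\det\hat C$, which gives \eqref{det}.
\qed

The next proposition turns the asymptotic hypothesis into an exact formula.

\begin{prop}\label{exact}
We have $G_k(m)=C_k(m)^{-1}$ for all complex $m$ with ${\rm Re}\,m$ large.
\end{prop}

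{\bf Proof.} Let $m\geq k$ be an integer. The monomials $z^\alpha$, $\alpha\in I_k$, form a basis of the subspace of weight $k$ in $H^0(\cp,H^m)$. Subspaces of different weights are orthogonal. Hence the coefficient of $z^\alpha\bar z^\beta$ in $B_me^{m\ph}=\sum|f_i(1,z)|^2$ is $(G_k(m)^{-1})_{\alpha\beta}$. The expansion of $B_m$ can be differentiated, so $G_k^{-1}=C_k+O(m^{-\infty})$. By Lemma~\ref{large},
\begin{equation}\label{approx}
G_k(m)-C_k(m)^{-1}=O(m^{-\infty})\qquad(m\to\infty,\ m\in\Z).
\end{equation}

Let $v(s)\,ds$ be the push-forward by $\ph$ of the matrix valued measure $(\bar z^\alpha z^\beta)\,dV$. Then
\[
G_k(m)=\int_0^\infty e^{-ms}v(s)\,ds .
\]
We claim that $v$ is real analytic on $[0,\infty)$. By Lemma~\ref{morse}, $\ph$ is a proper real analytic submersion over $(0,\infty)$. The flow of $\nabla\ph/|\nabla\ph|^2$ identifies the compact fibers analytically, so $v$ is analytic there. For small $s$, the analytic Morse lemma gives coordinates $y\in\R^{2n}$ in which $\ph=|y|^2$. Then
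\[
v(s)=s^{n-1}\int_{S^{2n-1}}\Phi(\sqrt s\,\xi)\,d\xi
\]
for a function $\Phi$ that is analytic near $0$. The odd powers of $\sqrt s$ integrate to zero. This proves the claim.

The rational matrix $C_k^{-1}$ vanishes at infinity. By partial fractions, it is the Laplace transform of an exponential polynomial $v_0(s)$. If an entry of $v-v_0$ had a first nonzero Taylor term $cs^q$ at $0$, its Laplace transform would be asymptotic to $c\,q!\,m^{-q-1}$. This is excluded by \eqref{approx}. So $v=v_0$ near $0$, and by analyticity on all of $[0,\infty)$.
\qed

Thus $G_k$ continues to the rational function $C_k^{-1}$. Its poles are governed by the hyperplane at infinity. The following computation is classical; see \cite{GS}.

\begin{lemma}\label{poles}
The entry $G_k(m)_{\alpha\beta}$ has at most simple poles. They lie at integers $l<\min(|\alpha|,|\beta|)$.
\end{lemma}

{\bf Proof.} Use a partition of unity on $\cp$. A piece supported away from $\{Z_0=0\}$ is entire in $m$. Near $\{Z_0=0\}$, use a chart $Z_i\neq0$ with coordinates $(u,u')$, where $u=Z_0/Z_i$. Since $e^{-\ph}=|Z_0|^2/r$, the integrand has the form
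\[
|u|^{2m}\,\bar u^{-|\alpha|}u^{-|\beta|}\,\chi(u,u',m),
\]
where $\chi$ is smooth, compactly supported in $(u,u')$, and entire in $m$.

Expand $\chi$ in $u$ and $\bar u$ to a high order. The remainder gives a function holomorphic on an arbitrarily large right half-plane. The term $u^p\bar u^q$, integrated over a disk $|u|<R$, gives zero unless $p-|\beta|$ and $q-|\alpha|$ are equal to the same integer $e$. In that case it gives $\pi R^{2(m+e+1)}/(m+e+1)$. Since $e\geq-\min(|\alpha|,|\beta|)$, the lemma follows.
\qed

We can now compare the zeros of $\det C_k$ with those of $\det C_k^0$.

\begin{prop}\label{count}
We have $\delta_k\geq0$ for every $k$. If $\delta_k=0$, then $\det C_k=\det C_k^0$, and the matrix $C_k(m)$ is regular and equal to zero at each integer $l$ with
\[
-n\leq l<\min_{\alpha\in I_k}|\alpha| .
\]
\end{prop}

{\bf Proof.} Let $\mu_l$ be the order of $\det C_k$ at $m=l$. As $\det C_k$ is a Laurent polynomial, $\mu_l\geq0$ for $l\neq0$. By Proposition~\ref{exact}, $\mu_l$ is the order of the pole of $\det G_k$ at $l$. By Lemma~\ref{poles}, $\mu_l=0$ unless $l\in\Z$. For $l\in\Z$, only the rows of $G_k$ with $|\alpha|>l$ can be singular, so
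\begin{equation}\label{mult}
\mu_l\leq N_l:=\#\{\alpha\in I_k:|\alpha|>l\}.
\end{equation}
By \eqref{fs}, the order $\mu_l^0$ of $\det C_k^0$ at $l\in\Z$ equals $N_l$ for $l\geq-n$, and equals $0$ for $l<-n$. Put $e_l=\mu_l^0-\mu_l$. Then
\[
e_l\geq0\quad(l\geq-n),\qquad e_l\leq0\quad(l\leq-n-1).
\]
By \eqref{det},
\[
\frac{\det C_k(m)}{\det C_k^0(m)}=\prod_l(m-l)^{-e_l},\qquad \sum_le_l=0,\qquad \sum_ll\,e_l=\delta_k .
\]
Therefore
\[
\delta_k=\sum_l\Big(l+n+\frac12\Big)e_l ,
\]
and every term of this sum is nonnegative. So $\delta_k\geq0$, and equality forces all $e_l$ to vanish.

Suppose that $\delta_k=0$ and that $l$ is in the stated range. Then $\mu_l=N_l=\#I_k$. The matrix $G_k$ has at most a simple pole at $l$, and its determinant has a pole of order $\#I_k$. So its residue is invertible, and $C_k=G_k^{-1}$ vanishes at $l$.
\qed

\section{The case of circle invariant metrics}

We keep the assumptions of \S4. The volume of $\omega$ gives a first case of equality in Proposition~\ref{count}.

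\begin{lemma}\label{volume}
We have $b(0,m)=(m+1)\cdots(m+n)$ and $\sum_\gamma\eps_\gamma=0$. Consequently
\begin{equation}\label{delta}
\delta_k=\sum_{\alpha\in I_k}\sum_\gamma\eps_\gamma\binom\alpha\gamma .
\end{equation}
\end{lemma}

{\bf Proof.} Take $k=0$, so that $I_0=\{0\}$ and $C_0(m)=b(0,m)$. The integral $G_0(m)=\int e^{-m\ph}dV$ converges and is holomorphic for ${\rm Re}\,m>-1$. It equals $1/b(0,m)$ there by Proposition~\ref{exact}. Hence $b(0,m)$ is regular at $m=0$, with value $1/\int dV=n!$. It is therefore a monic polynomial of degree $n$.

By Lemma~\ref{poles}, its roots are simple negative integers $-k_1,\dots,-k_n$. The product of $n$ distinct positive integers equals $n!$ only if they are $1,\dots,n$. This gives $b(0,m)$. In particular $a_1(0)=n(n+1)/2$, and the rest follows from \eqref{a1} and \eqref{det}.
\qed

\begin{lemma}\label{finish}
If $\eps_\gamma=0$ for all $\gamma$, then $f^*\omega=\omega_{FS}$ for an automorphism $f$.
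\end{lemma}

{\bf Proof.} All $\delta_k$ vanish. By Proposition~\ref{count} and Lemma~\ref{volume}, every $C_k(m)$ is regular at $m=0$ and vanishes at $m=-1,\dots,-n$. These matrices contain all the Taylor coefficients of $b\,e^{m\ph}$ at $z=0$. So each Taylor coefficient of $b$ is a polynomial in $m$ that vanishes at $-1,\dots,-n$.

The $a_j$ are real analytic and $a_0=1$. It follows that
\[
b(x,m)=(m+1)\cdots(m+n)\qquad\text{for all }x\in\cp .
\]
Thus $\omega$ has constant scalar curvature, and its Ricci form is harmonic. The Ricci form is cohomologous to $(n+1)\omega$, so $\omega$ is K\"ahler-Einstein. Such metrics are unique up to automorphisms \cite{BM}.
\qed

{\bf Proof of Theorem~\ref{thmA}.} By Theorem~\ref{lt}(1), the assumptions of \S4 hold. Since the action is admissible, the set $\{\gamma:|\gamma|=2\}$ is a disjoint union of some of the sets $I_k$. For each of these, \eqref{delta} and Proposition~\ref{count} give
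\[
\delta_k=\sum_{\gamma\in I_k}\eps_\gamma\geq0 .
\]
The sum of these $\delta_k$ is zero by Lemma~\ref{volume}, so each of them is zero.

Fix such a $k$ and let $\gamma\in I_k$. By Proposition~\ref{count}, $C_k'(m)_{\gamma\gamma}$ is a polynomial that vanishes at the $n+2$ points $-n,\dots,0,1$. By \eqref{diagonal}, it has degree $n+2$ and the same leading coefficient as $C_k^0(m)_{\gamma\gamma}$. So the two are equal. The coefficient of $1/m$ in \eqref{diagonal} is $\eps_\gamma-\sum_{\gamma'}\eps_{\gamma'}=\eps_\gamma$, and hence $\eps_\gamma=0$. Lemma~\ref{finish} completes the proof.
\qed

{\bf Proof of Theorem~\ref{thmB}.} Up to conjugation the circle is $\diag(1,t^p,t^q)$, where $0\leq p\leq q$ are coprime. Replacing $t$ by $t^{-1}$ and reordering the coordinates replaces $p$ by $q-p$. The cases $p=0$ and $p=q$ thus reduce to $\lambda=(1,1)$.

Let $0<p<q$. Two distinct multi-indices of the same weight differ by a nonzero multiple of $(q,-p)$. So $\lambda=(p,q)$ is admissible if $p\geq3$, and $(q-p,q)$ is admissible if $q-p\geq3$. The remaining pairs are $(1,2)$, which is excluded, and $(1,3)$ and $(2,3)$, which are equivalent.

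Take $\lambda=(2,3)$, and write $x=\eps_{(2,0)}$, $y=\eps_{(1,1)}$ and $u=\eps_{(0,2)}$. We have $I_4=\{(2,0)\}$, $I_5=\{(1,1)\}$ and $I_6=\{(3,0),(0,2)\}$. Lemma~\ref{volume} and Proposition~\ref{count} give
\begin{equation}\label{ineq}
x+y+u=0,\qquad x\geq0,\qquad y\geq0,\qquad 3x+u\geq0 .
\end{equation}
Next, $I_2=\{(1,0)\}$ and $I_3=\{(0,1)\}$, so $\delta_2=\delta_3=0$ by \eqref{delta}. Hence
\[
m\,b(0,m)+\pa_{w_i}\bar\pa_{w_i}b(0,m)=m(m+1)(m+2),\qquad i=1,2 .
\]
Since $b(0,m)=(m+1)(m+2)$, we get $\Delta\rho(0)=0$, $\rho(0)=6$ and $a_2(0)=2$. The formula for $a_2$ now gives $|R|^2-4|Ric|^2=-60$ at $0$.

The three quadratic monomials have different weights. So, up to the symmetries of the curvature tensor, its only nonzero components at $0$ are
\[
R_{1\bar11\bar1}=2(1-x),\qquad R_{1\bar12\bar2}=1-y,\qquad R_{2\bar22\bar2}=2(1-u).
\]
Using $x+y+u=0$, we find
\[
|R|^2=12+4\left(x^2+u^2+(x+u)^2\right),\qquad |Ric|^2=18+2(x-u)^2 .
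\]
Thus $|R|^2-4|Ric|^2=-60+24xu$, and $xu=0$. Whether $x=0$ or $u=0$, \eqref{ineq} forces $x=y=u=0$. Lemma~\ref{finish} applies.
\qed

\section{The case of Reinhardt domains}

In Lemma~\ref{volume} we used that the measure is the volume form of $\omega$. For the Bergman kernel the measure is different, and we need another argument. It starts from an identity that requires no symmetry.

Let $d\nu$ be a smooth positive volume form on $\cp$. Assume that there are a nonzero polynomial $\chi(m)$ and smooth real functions $P_0,\dots,P_N$, with $P_N\not\equiv0$, such that
\begin{equation}\label{rational}
\chi(m)B_m^\nu=P(\cdot,m)+O(m^{-\infty}),\qquad P(x,m)=\sum_{l=0}^NP_l(x)m^l,
\end{equation}
in every $C^s$. Define functions on $\C^{n+1}\setminus\{0\}$ by
\[
Q_m(Z)=P([Z],m)\,r(Z)^m .
\]
In this section multi-indices lie in $\Z_+^{n+1}$, and $\pa^\beta$ denotes differentiation in the holomorphic variables $Z$.

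\begin{prop}\label{trace}
For every integer $m\geq0$ and all $\beta,\beta'$ with $|\beta|=|\beta'|>m$,
\[
\int_{\cp}r^{-m}\,Z^{\beta'}\pa^\beta Q_m\,d\nu=0 .
\]
\end{prop}

{\bf Proof.} Fix $U=Z^{\beta'}\pa^\beta$, and let $m$ vary. The operator $U$ acts on $H^0(\cp,H^m)$. Computing in the monomial basis, we find that its trace is
\[
\Tr_mU=\delta_{\beta\beta'}\,\beta!\binom{m+n}{n+|\beta|}.
\]
This is a polynomial in $m$ that vanishes for the integers $0\leq m<|\beta|$. Computing in an orthonormal basis gives Berezin's formula \cite{Ber}:
\[
\Tr_mU=\sum_i\int r^{-m}(Uf_i)\bar f_i\,d\nu=\int r^{-m}\,U(B_m^\nu r^m)\,d\nu .
\]
The map $f\mapsto r^{-m}U(fr^m)$ is a differential operator on $\cp$ whose coefficients are polynomials in $m$. So $\int r^{-m}UQ_m\,d\nu$ is a polynomial in $m$. By \eqref{rational}, it differs from the polynomial $\chi(m)\Tr_mU$ by $O(m^{-\infty})$. The two polynomials are therefore equal, and we may evaluate them at $0\leq m<|\beta|$.
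\qed

\begin{theorem}\label{toric}
Assume \eqref{rational}. Suppose that $r$ and $d\nu$ are invariant under the diagonal torus, and that $r$ and the $P_l$ are real analytic. Then $r=\sum c_i|Z_i|^2$.
\end{theorem}

{\bf Proof.} Put $Y_i=|Z_i|^2$ and $|Y|=\sum Y_i$. The function $Q_m$ is analytic and torus invariant. So $Q_m=q_m(Y)$, where $q_m$ is homogeneous of degree $m$ and analytic on the closed orthant minus the origin.

\smallskip
{\it Step 1: $q_m$ is a polynomial for every integer $m\geq0$.} Fix $\beta$ with $|\beta|=m+1$, and set
\[
F=Z^\beta\pa^\beta Q_m=Y^\beta\pa_Y^\beta q_m .
\]
Since $\pa_Y^\beta q_m$ is homogeneous of degree $-1$, we have $|F|\leq CY^\beta/|Y|$. For $s\in\R^n$ define
\[
\mathcal I(s)=\int_{\cp}\frac{F(Z_0,e^{s_1/2}Z_1,\dots,e^{s_n/2}Z_n)}{r(Z)^m}\,d\nu .
\]
This function is real analytic on $\R^n$, because $F$ is analytic and $\cp$ is compact. On invariant functions, $\pa/\pa s_i$ acts as $Z_i\pa_i$. Moreover
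\[
Z_i\pa_i\circ Z^\beta\pa^\beta=Z^{\beta+e_i}\pa^{\beta+e_i}+\beta_iZ^\beta\pa^\beta ,
\]
where $e_i$ is the $i$-th unit vector. By Proposition~\ref{trace}, all derivatives of $\mathcal I$ vanish at $0$. Hence $\mathcal I\equiv0$.

Now set $Y_0=1$ and $Y_i=e^{t_i}$ for $1\leq i\leq n$. Write $F=u(t)$, and let $\kappa(t)\,dt$ be the push-forward of $e^{-m\ph}d\nu$ to $\R^n$. Then
\[
\int_{\R^n}u(t+s)\kappa(t)\,dt=\mathcal I(s)=0,\qquad 0<\kappa\leq C\,\frac{Y_0\cdots Y_n}{|Y|^{m+n+1}} .
\]
Put $\sigma_i=\beta_i-\frac1{n+1}$ for $0\leq i\leq n$. Then $\sum\sigma_i=m$ and $\sigma_i+1>0$. The functions $u_1=Y^{-\sigma}u$ and $\kappa_1=Y^\sigma\kappa$ satisfy
\[
|u_1|\leq C\prod_{i=0}^n\Big(\frac{Y_i}{|Y|}\Big)^{\frac1{n+1}},\qquad
0<\kappa_1\leq C\prod_{i=0}^n\Big(\frac{Y_i}{|Y|}\Big)^{\sigma_i+1}.
\]
Since $\prod(Y_i/|Y|)\leq e^{-\max|t_i|}$, both decay exponentially.

We still have $\int u_1(t+s)\kappa_1(t)\,dt=0$ for all $s$. The Fourier transforms therefore satisfy $\hat u_1(\xi)\hat\kappa_1(-\xi)=0$. As $\hat\kappa_1(0)>0$, the analytic function $\hat u_1$ vanishes near $0$, and hence everywhere. So $\pa_Y^\beta q_m=0$ whenever $|\beta|=m+1$, and $q_m$ is a polynomial.

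\smallskip
{\it Step 2: $r$ is a polynomial in $Y$.} This is the argument of Fatou's lemma on rational power series. Let $\mathcal M$ be the fraction field of the ring of real analytic functions on the open orthant, and let $\mathcal F=\R(Y)\subset\mathcal M$. Over $\mathcal M$, the minimal linear recurrence of the sequence $q_m=P(\cdot,m)r^m$ has characteristic polynomial $(T-r)^{N+1}$. Its coefficients are the unique solution of a linear system whose entries are the $q_m\in\mathcal F$. So they lie in $\mathcal F$, and $r\in\mathcal F$. Then $P(\cdot,m)\in\mathcal F$ for all $m\geq0$, and $P_l\in\mathcal F$ by interpolation.

Write $r=r_1/r_2$ in lowest terms, and let $D$ be a common denominator of the $P_l$. Since $q_m$ is a polynomial, $r_2^m$ divides $D\,P(\cdot,m)$. For large $m$, the latter is a nonzero polynomial whose degree is bounded independently of $m$. So $r_2$ is constant. Finally, $r$ is homogeneous of degree one in $Y$, so it is linear.
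\qed

{\bf Proof of Theorem~\ref{thmR}.} We first check that rays from the origin meet $\pa\Omega$ transversally. Let $\varrho$ be a torus invariant defining function, negative in $\Omega$. For $Z\in\pa\Omega$, the function $f(\zeta)=\varrho(\zeta Z)$ depends only on $|\zeta|$, and $f(t)\leq0$ for $0<t<1$ by completeness. If $f'(1)=0$, then $Z$ is a complex tangent vector of $\pa\Omega$ at $Z$. Strong pseudoconvexity then gives $f''(1)>0$, which is a contradiction.

Hence $\Omega=\{r<1\}$ for a smooth torus invariant $r$ as in \S2. Strong pseudoconvexity means that $\omega>0$. By Lemma~\ref{berg}, $\tilde a_j\equiv0$ for $j\geq n+2$. By Corollary~\ref{analytic}, $r$ is real analytic. With $d\nu$ as in \eqref{twist}, condition \eqref{rational} holds for
\[
\chi(m)=m+n+1,\qquad P=\frac{dV}{d\nu}\sum_{j=0}^{n+1}\tilde a_j\,(m+n+1)^{n+1-j}.
\]
The coefficients of $P$ are real analytic, so Theorem~\ref{toric} applies. The constants $c_i$ are positive because $r$ is.
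\qed

\begin{rem}\label{gap}
Proposition~\ref{trace} holds for every metric with vanishing log term, for either kernel. Step 2 also works without symmetry, with $\C(Z,\bar Z)$ in place of $\R(Y)$. So the conjecture of Lu and Tian, and that of Ramadanov for complete circular domains, would follow if the relations in Proposition~\ref{trace} always implied $\pa^\beta Q_m=0$ for $|\beta|=m+1$. We have proved this implication only in the presence of the torus.
\end{rem}

\section{The proof of the main theorem}

It remains to combine the global theorems of \S5 with Proposition~\ref{compact} and the local theorem of Lu and Tian.

{\bf Proof of Theorem~\ref{main}.} Suppose that no such $\eps$ exists. Then there are metrics $\omega_i\in[\omega_{FS}]$ with vanishing log term that converge uniformly to $\omega_0$, and none of them is the pull-back of $\omega_{FS}$ by an automorphism.

By Theorem~\ref{lt}(1), $a_j(\omega_i)=0$ for all $j>n$. Proposition~\ref{compact}, with $A=a_{n+1}$, shows that $\omega_i\to\omega_0$ in $C^\infty$. Each $a_j$ depends continuously on finitely many derivatives of the metric. So $a_j(\omega_0)=0$ for all $j>n$.

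By Theorem~\ref{thmA} or Theorem~\ref{thmB}, there is an automorphism $f$ with $f^*\omega_0=\omega_{FS}$. Write
\[
f^*\omega_i=\omega_{FS}+\bb\pa\bar\pa\psi_i,\qquad \int_{\cp}\psi_i\,\omega_{FS}^n=0 .
\]
Taking the trace with respect to $\omega_{FS}$ and inverting the Laplacian, we get $\psi_i\to0$ in $C^\infty$. The Hermitian metrics $h_{FS}e^{-\psi_i}$ have vanishing log term, since this property is preserved by automorphisms and by constant rescaling. For large $i$ they satisfy the hypothesis of Theorem~\ref{lt}(2). So $\omega_i$ is the pull-back of $\omega_{FS}$ by an automorphism, contrary to our choice.
\qed

\end{document}
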